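\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Consecutive Ramsey Numbers and the Half Step $R(K_s,K_t-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We show that $R(K_s,K_t-e)/R(K_s,K_t)\to1$ whenever $s=o(t)$, and we bound the ratios of consecutive Ramsey numbers in this range with the best possible exponents. The reason is structural: on a logarithmic scale, every nearly extremal Ramsey graph has the clique counts of a random graph of density $s/t$.
\end{abstract}

\maketitle

\section{Introduction}
A graph has \emph{type $(s,t)$} if it has no clique on $s$ vertices and no independent set on $t$ vertices. The Ramsey number $R(s,t)$ is one more than the largest order of such a graph. Following Angeltveit \cite{An26}, we write $R(s,t-\frac12)$ for $R(K_s,K_t-e)$. Since $K_{t-1}\subset K_t-e\subset K_t$, we have
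\begin{equation}\label{eq:sandwich}
 R(s,t-1)\le R(s,t-\tfrac12)\le R(s,t).
\end{equation}
For $s=t=5$ the first number is $25$, the second is $30$ by \cite{An26}, and the third lies between $43$ and $46$.

It is natural to ask how far apart these numbers are in general. When $s$ grows we cannot answer this by dividing one estimate by another, because the known upper and lower bounds differ by a factor that is at least exponential in $s$. Our first result compares the numbers directly. Throughout, $s$ and $t$ are integers.

\begin{theorem}\label{t:ratio}
For every $0<\eps<1$ there is a constant $C$ such that, whenever $s\ge3$ and $t\ge Cs$,
\begin{enumerate}
 \item[(a)] $R(s,t-1)\ge\bigl(1-(s/t)^{1-\eps}\bigr)R(s,t)$,
 \item[(b)] $R(s-1,t)\ge(1-\eps)\dfrac{s-1}{t}\,R(s,t)$.
\end{enumerate}
In particular, $R(s,t-\frac12)=(1+o(1))R(s,t)$ whenever $s=o(t)$.
\end{theorem}

This should be compared with the Erd\H{o}s--Szekeres bound $\binom{s+t-2}{s-1}$, for which the two ratios are $1-\frac{s-1}{s+t-2}$ and $\frac{s-1}{s+t-2}$. The powers of $s/t$ in both parts are best possible, as we show in Section \ref{s:sharp}.

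Theorem \ref{t:ratio} comes from the fact that all large graphs of type $(s,t)$ have about the same density. The same is true of their clique counts.

\begin{theorem}\label{t:cliques}
For every $0<\eps<1$ there are $\delta>0$ and $C$ with the following property. Let $s\ge3$ and $t\ge Cs$, and let $G$ have type $(s,t)$ and order $n\ge(t/s)^{(1-\delta)(s-1)}$. Then for $2\le j\le(1-\eps)s$ the number $k_j$ of $j$-cliques in $G$ satisfies
\[
 n^j(s/t)^{(1+\eps)\binom j2}\le k_j\le n^j(s/t)^{(1-\eps)\binom j2}.
\]
\end{theorem}

By Lemma \ref{l:lower} below, this applies to every extremal graph and to all of its large induced subgraphs. It is a logarithmic, off-diagonal form of the expectation, usually attributed to S\'os, that extremal Ramsey graphs are quasirandom.

The Diagonal Conjecture \cite{LRX} states that $R(s,t)\ge R(s-1,t+1)$ for $s\le t$. We prove it for almost all pairs with $s=o(t)$.

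\begin{corollary}\label{c:dc}
For every $0<\eps<1$ there is a constant $C$ such that, if $m\ge3$ and $t\ge Cm$, then all but at most $\eps m$ of the integers $3\le s\le m$ satisfy
\[
 R(s,t)\ge(t/s)^{1-\eps}R(s-1,t)\qquad\text{and}\qquad R(s,t)>R(s-1,t+1).
\]
\end{corollary}

For fixed $s$, Erd\H{o}s asked whether $R(s,t+1)/R(s,t)\to1$. This was proved in a note by OpenAI \cite{OAI}, by applying dependent random choice to an extremal graph of large minimum degree. We use the same idea. For fixed $s$ all the results above follow quickly from the work of Brada\v{c} \cite{Br26}, so what is new here is that $s$ may grow at any rate $o(t)$. Conlon, Fox and Sudakov \cite{CFS} used a theorem of Erd\H{o}s and Szemer\'edi \cite{ESz} to show that consecutive diagonal Ramsey numbers differ by a bounded factor; see also \cite{Wi}. Our proof of part (b) follows that pattern.

Our results fall short of the main questions in the subject: they say nothing about $R(5,5)$, or about $R(s,t)$ with $s$ comparable to $t$. The proofs are short because the key input, Brada\v{c}'s lower bound, does the hard work. No computer calculations are involved.

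\section{The size of $R(s,t)$}\label{s:size}
From now on we put $x=t/s$. The phrase ``for large $x$'' means for $x$ larger than a constant that does not depend on $s$.

The bound of Erd\H{o}s and Szekeres \cite{ErSz} gives, for $2\le a\le t$,
\begin{equation}\label{eq:upper}
 R(a,t)\le\binom{a+t-2}{a-1}\le\Bigl(\frac{e(a+t-2)}{a-1}\Bigr)^{a-1}\le\Bigl(\frac{11t}{a}\Bigr)^{a-1}.
\end{equation}

We need two results of Brada\v{c} \cite[Theorems 1.1 and 1.3]{Br26}:
\begin{enumerate}
 \item For each $s\ge3$ there is $c_s>0$ with $R(s,t)\ge c_st^{s-1}/(\log t)^{2s-4}$ for all $t\ge2$.
 \item For each $\delta>0$ there is $L$ with $R(s,t)\ge(t/s)^{(1-\delta)s}$ whenever $s\ge L$ and $t\ge Ls$.
\end{enumerate}

\begin{lemma}\label{l:lower}
Let $\delta>0$. For all $s\ge3$ and large $x$ we have $R(s,t)-1\ge x^{(1-\delta)(s-1)}$.
\end{lemma}

\begin{proof}
We may assume $\delta<1$. Apply (2) with $\delta/2$, and apply (1) to the finitely many $s<L$. This gives $R(s,t)\ge x^{(1-\delta/2)(s-1)}$ for large $x$, and the lemma follows.
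\end{proof}

We call a graph of type $(s,t)$ \emph{$\delta$-large} if it has at least $x^{(1-\delta)(s-1)}$ vertices. The \emph{density} of a graph $G$ of order $n$ is $d(G)=2e(G)/n^2$, so the average degree is $d(G)n$.

If $G$ has type $(s,t)$ and $v$ is a vertex, then the neighbours of $v$ induce a graph of type $(s-1,t)$. The non-neighbours other than $v$ induce a graph of type $(s,t-1)$. We use both facts repeatedly.

\section{Large Ramsey graphs are not too dense}\label{s:dense}

\begin{proposition}\label{p:dense}
Let $0<\eps<1$ and $\delta=\eps^2/1000$. For all $s\ge3$ and large $x$, every $\delta$-large graph $G$ of type $(s,t)$ has $d(G)\le x^{-1+\eps}$.
\end{proposition}

\begin{proof}
Let $n$ be the order of $G$.

Suppose first that $s\le100/\eps$. By \eqref{eq:upper} every degree is less than $R(s-1,t)\le(22x)^{s-2}$. Hence
\[
 d(G)\le22^{s}x^{-1+\delta s}\le22^{100/\eps}x^{-1+\eps/10},
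\]
which is enough for large $x$.

Now let $s>100/\eps$, and suppose that $d(G)>x^{-1+\eps}$. Put
\[
 j=\lceil\eps s/10\rceil,\qquad h=\lceil(1+\eps/4)s\rceil,\qquad B=R(s-j,t).
\]
Then $j\le0.11\eps s$ and $h\le(1+0.26\eps)s$. Take $x$ so large that $110/\eps\le x^\delta$. By \eqref{eq:upper},
\[
 R(a,t)\le x^{(1+\delta)(a-1)}\qquad\text{for }a\in\{j,\,s-j,\,s\}.
\]
In particular $n\le x^{(1+\delta)s}$. Since $2\delta s\le\eps j/50$, we also have
\[
 B/n\le x^{(1+\delta)(s-j-1)-(1-\delta)(s-1)}\le x^{-j+2\delta s}\le x^{-(1-\eps/50)j}.
\]

We now use dependent random choice \cite{FS}. Pick $h$ vertices independently and uniformly at random, and let $U$ be their common neighbourhood. By convexity,
\[
 \mathbb E|U|=\sum_v(\deg(v)/n)^h\ge d(G)^hn\ge x^{(1-\delta)(s-1)-(1-\eps)h}\ge x^{0.7\eps s}.
\]
The last step uses $(1-\eps)h\le(1-0.74\eps)s$, together with $\delta\le\eps/1000$ and $1\le\eps s/100$.

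Call a set of $j$ vertices \emph{bad} if it has fewer than $B$ common neighbours. A bad set lies in $U$ with probability at most $(B/n)^h$. So the expected number of bad sets in $U$ is at most
\[
 n^j(B/n)^h\le x^{js\,[(1+\delta)-(1-\eps/50)(1+\eps/4)]}\le1.
\]
Delete one vertex from each bad set in $U$. For some outcome, what remains is a set $U'$ that contains no bad set and satisfies
\[
 |U'|\ge x^{0.7\eps s}-1\ge x^{2j}\ge R(j,t).
\]
As $G$ has no independent set of size $t$, the set $U'$ contains a $j$-clique. This clique has at least $R(s-j,t)$ common neighbours, and among them there is an $(s-j)$-clique. The two cliques together form a $K_s$, a contradiction.
\end{proof}

\section{Large Ramsey graphs are not too sparse}\label{s:sparse}
In the other direction we can keep track of the constant. The exchange argument below is that of Erd\H{o}s and Szemer\'edi \cite{ESz}.

\begin{proposition}\label{p:sparse}
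Let $0<\eps<1$. For all $s\ge3$ and large $x$, every $(\eps/4)$-large graph $G$ of type $(s,t)$ has $d(G)\ge(1-\eps)(s-1)/t$.
\end{proposition}

\begin{proof}
Let $n$ be the order of $G$, and put
\[
 p=(1-\eps)\frac{s-1}{t},\qquad\eta=\frac\eps8,\qquad r=\Bigl(1-\frac\eps2\Bigr)(s-1).
\]
Note that $1\le r\le s-1$ and $(1+\eta)^2pt\le r$. Suppose that $d(G)<p$.

We first pass to a subgraph of small maximum degree. As long as the current graph has a vertex whose degree exceeds $(1+\eta)p$ times the current order, delete that vertex. Let $F$ be the final graph and $m$ its order. We have deleted at least $(1+\eta)p(n^2-m^2)/2$ edges, while $G$ has fewer than $pn^2/2$. It follows that $(1+\eta)m^2\ge\eta n^2$, and so $m\ge\eta n$.

Let $I$ be an independent set of maximum size in $F$. Then $|I|<t$, and
\[
 \sum_{v\in V(F)}|N(v)\cap I|\le t(1+\eta)pm\le\frac{rm}{1+\eta}.
\]
Hence at least $\eta m/(1+\eta)\ge\eta^2n/2$ vertices of $F$ have at most $r$ neighbours in $I$.

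For $J\subset I$ with $|J|\le r$, let $V_J$ be the set of vertices $v\in V(F)\setminus I$ with $N(v)\cap I=J$. If $V_J$ contained an independent set of size $|J|+1$, we could exchange it for $J$ and enlarge $I$. Therefore
\[
 |V_J|<R(s,|J|+1)\le2^{s+|J|-1}\le4^{s-1}.
\]
The number of choices for $J$ is at most $(et/r)^r\le(9x)^r$. Also $|I|\le sx\le2^{s-1}x^r$. Adding up, we find
\[
 \eta^2n/2\le38^{s-1}x^{(1-\eps/2)(s-1)}.
\]
For large $x$ this contradicts $n\ge x^{(1-\eps/4)(s-1)}$.
\end{proof}

\section{Consecutive Ramsey numbers}\label{s:ratio}

\begin{proof}[Proof of Theorem \ref{t:ratio}]
Let $G$ have type $(s,t)$ and order $n=R(s,t)-1$. By Lemma \ref{l:lower}, both propositions apply to $G$ for large $x$, and $n\ge x$.

By Proposition \ref{p:dense} with $\eps/2$, some vertex $v$ has $\deg(v)\le x^{-1+\eps/2}n$. Its non-neighbours show that $n-1-\deg(v)\le R(s,t-1)-1$. Thus, for large $x$,
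\[
 R(s,t)-R(s,t-1)\le1+\deg(v)\le2x^{-1+\eps/2}n\le x^{-1+\eps}R(s,t).
\]
This proves (a). The statement about the half step follows from (a) and \eqref{eq:sandwich}.

By Proposition \ref{p:sparse}, some vertex $w$ has $\deg(w)\ge(1-\eps)\frac{s-1}{t}n$. Its neighbours show that
\[
 R(s-1,t)\ge\deg(w)+1\ge(1-\eps)\frac{s-1}{t}(n+1),
\]
which proves (b).
\end{proof}

\section{Counting cliques}\label{s:cliques}
We now prove Theorem \ref{t:cliques} by applying the two propositions inside common neighbourhoods. Put $\delta_1=(\eps/2)^2/1000$ and $\delta=\eps^2\delta_1/4$, and fix $G$, $n$ and $j$ as in the theorem. For $0\le i\le j-2$ put
\[
 b=s-i-1\qquad\text{and}\qquad x_i=\frac{t}{s-i}.
\]
Since $j\le(1-\eps)s$, we have $b\ge2$, $b\ge\eps s$ and $x\le x_i\le x/\eps$. A graph of type $(s-i,t)$ is $\gamma$-large precisely when it has at least $x_i^{(1-\gamma)b}$ vertices.

\subsection{The lower bound}
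Put $\theta=\eps/(20x)$.

\begin{lemma}\label{l:manyhigh}
Let $x$ be large and $0\le i\le j-2$. If $F$ has type $(s-i,t)$ and order $m\ge\theta^in$, then at least $m/2$ vertices of $F$ have degree at least $\theta m$.
\end{lemma}

\begin{proof}
Otherwise the vertices of degree less than $\theta m$ induce a graph $F'$ of order greater than $m/2$ and density less than $2\theta$. Using $s\le b/\eps$ and $\delta\le\eps/16$, we get for large $x$
\[
 \frac m2\ge\Bigl(\frac\eps{20}\Bigr)^{s}x^{b-\delta s}\ge\Bigl(\frac\eps{20}\Bigr)^{b/\eps}x^{15b/16}\ge x_i^{7b/8}.
\]
So $F'$ is $\frac18$-large. Proposition \ref{p:sparse} with parameter $\frac12$ now gives
\[
 d(F')\ge\frac b{2t}\ge\frac\eps{2x}>2\theta,
\]
a contradiction.
\end{proof}

We build a clique $v_1,\ldots,v_j$ one vertex at a time, making sure that $v_1,\ldots,v_i$ have at least $\theta^in$ common neighbours for each $i\le j-1$. For $i\le j-2$, Lemma \ref{l:manyhigh} gives at least $\theta^in/2$ valid choices for $v_{i+1}$. There are then at least $\theta^{j-1}n$ choices for $v_j$. Since $2^jj!\le8^{\binom j2}$, for large $x$ we obtain
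\[
 k_j\ge\frac{n^j\theta^{\binom j2}}{2^jj!}\ge n^j(\theta/8)^{\binom j2}\ge n^jx^{-(1+\eps)\binom j2}.
\]

\subsection{The upper bound}
Put $n_i=nx^{-(1-\eps)i}$.

\begin{lemma}\label{l:onelow}
Let $x$ be large and $0\le i\le j-2$. If $F$ has type $(s-i,t)$ and order $m$ with $1\le m\le n_i$, then $F$ has a vertex of degree at most $n_{i+1}$.
\end{lemma}

\begin{proof}
If $F$ is $\delta_1$-large, then Proposition \ref{p:dense} with $\eps/2$ gives $d(F)\le x_i^{-1+\eps/2}\le x^{-1+\eps}$, and we are done. So assume that $m<x_i^{(1-\delta_1)b}$. Note that
\[
 n_{i+1}\ge x^{b-1+\eps-\delta s}\qquad\text{and}\qquad\delta s\le\eps\delta_1b/4.
\]

If $\delta_1b\ge2$, then $(1-\delta_1)b\le b-1-\delta_1b/2$. Hence, for large $x$,
\[
 m\le\eps^{-b}x^{b-1-\delta_1b/2}\le x^{b-1-\delta_1b/4}\le n_{i+1},
\]
and any vertex will do.

If $\delta_1b<2$, then $\delta s<\eps/2$, and $b$ is bounded in terms of $\eps$. By \eqref{eq:upper}, for large $x$ every degree in $F$ is less than
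\[
 R(b,t)\le(11x/\eps)^{b-1}\le x^{b-1+\eps/2}\le n_{i+1}.\qedhere
\]
\end{proof}

Let $M_i$ be the largest number of $(j-i)$-cliques in a graph of type $(s-i,t)$ with at most $n_i$ vertices. Clearly $M_{j-1}\le n_{j-1}$.

For $i\le j-2$, take such a graph and delete vertices of minimum degree one at a time. By Lemma \ref{l:onelow}, each vertex has at most $n_{i+1}$ neighbours when it is deleted, and these induce a graph of type $(s-i-1,t)$. So each deletion destroys at most $M_{i+1}$ cliques of size $j-i$, and $M_i\le n_iM_{i+1}$. It follows that
\[
 k_j\le M_0\le n_0n_1\cdots n_{j-1}=n^jx^{-(1-\eps)\binom j2}.
\]
This completes the proof of Theorem \ref{t:cliques}.

\section{Sharpness and the Diagonal Conjecture}\label{s:sharp}
We first show that the exponent in Theorem \ref{t:ratio}(a) cannot be improved, whatever the value of $s$.

\begin{proposition}
Let $0<\eps<1$. For all $s\ge3$ and large $x$, there is an integer $u$ with $t<u\le t\lceil x\rceil$ and
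\[
 R(s,u)\ge\Bigl(1+(1-\eps)\frac{s-1}{u}\Bigr)R(s,u-1).
\]
\end{proposition}

\begin{proof}
Put $T=t\lceil x\rceil$. If there is no such $u$, then
\[
 \frac{R(s,T)}{R(s,t)}\le\exp\Bigl((1-\eps)(s-1)\sum_{u=t+1}^T\frac1u\Bigr)\le(2x)^{(1-\eps)(s-1)}.
\]
On the other hand, Lemma \ref{l:lower} with $\delta=\eps/4$ gives $R(s,T)\ge x^{(2-\eps/2)(s-1)}$, and \eqref{eq:upper} gives $R(s,t)\le(11x)^{s-1}$. These bounds are incompatible for large $x$.
\end{proof}

The exponent in part (b) is sharp for almost all $s$. This is the first statement of Corollary \ref{c:dc}.

\begin{proof}[Proof of Corollary \ref{c:dc}]
Put $y=t/m$ and $\delta=\eps^2/2$, and take $y$ large. For $2\le s\le m$ let $\rho_s=R(s,t)/R(s-1,t)$, where $R(1,t)=1$.

Theorem \ref{t:ratio}(b) with parameter $\frac12$ gives $\rho_s\le3t/s$ for $s\ge3$, and the same bound holds for $\rho_2=t$. Suppose that $z$ values of $s$ have $\rho_s<(t/s)^{1-\eps}$. Each of them satisfies $\rho_s\le y^{-\eps}\cdot3t/s$. Using Lemma \ref{l:lower} and $m!\ge(m/e)^{m-1}$, we get
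\[
 y^{(1-\delta)(m-1)}\le R(m,t)=\prod_{s=2}^m\rho_s\le y^{-\eps z}\frac{(3t)^{m-1}}{m!}\le y^{-\eps z}(3ey)^{m-1}.
\]
Once $y^\delta\ge3e$, this gives $z\le2\delta m/\eps=\eps m$.

For every other $s\ge3$ we have $R(s,t)\ge(t/s)^{1-\eps}R(s-1,t)>2R(s-1,t)$. Finally, $2R(s-1,t)\ge R(s-1,t+1)$. This is trivial for $s=3$, and it follows from Theorem \ref{t:ratio}(a) for $s\ge4$.
\end{proof}

\section{Concluding remarks}
Our arguments compare an extremal graph with smaller Ramsey numbers, and they work because the upper and lower bounds for $\log R(s,t)$ agree asymptotically when $s=o(t)$. No such agreement is known on the diagonal, and we do not know whether $R(t,t-\frac12)/R(t,t)\to1$. We were also unable to remove the exceptional values of $s$ from Corollary \ref{c:dc}.

\end{document}
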